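\documentclass[11pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareSymbolFont{cyrlettersb}{OT2}{wncyr}{b}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrlettersb}{"78}
\newcommand{\qSha}{{}^{q}\Sha}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}
\begin{center}
{\Large\bf Shuffles, Symmetrizers and a Quadratic Relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\centerline{\footnotesize\bf Abstract}
{\footnotesize
\begin{center}\begin{minipage}[c]{12cm}
A short proof is given of the results of Isaev and Ogievetsky on the multiplicative
1-shuffles (in the Hecke and BMW algebras) and the additive 1-shuffles (in the Hecke
algebras). The two families obey a common recursion, from which a quadratic relation
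between consecutive 1-shuffles is derived. The formulas for the (anti-)symmetrizers, the
minimal polynomials and the multiplicities of the eigenvalues are all deduced from this
relation. No higher shuffles, flag manifolds or $q$-dependent traces are needed.
\end{minipage}\end{center}}

\tableofcontents

\section{Algebras and 1-shuffles}

This section fixes the notation and states the theorem. Two standard facts are quoted
without proof, as they are in \cite{IO}: the basis of the Hecke algebra and the
Yang--Baxter equation (\ref{ybe}).

\paragraph{1.} Let $\kk$ be a field, $q\in\kk^*$ and $n\geq 2$. The braid group $B_n$ has
generators $\s_1,\dots,\s_{n-1}$, with $\s_{i-1}\s_i\s_{i-1}=\s_i\s_{i-1}\s_i$ and
$\s_i\s_j=\s_j\s_i$ for $|i-j|>1$. Imposing
\[ \s_i^2=(q-q^{-1})\s_i+1 \]
on $\kk B_n$ gives the Hecke algebra $H_n(q)$. It has a basis $\{\s_w\}$, indexed by the
symmetric group $\mathbb{S}_n$, where $\s_w$ is any reduced word for $w$. The structure
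constants are universal elements of $\mathbb{Z}[q,q^{-1}]$, and a product of $\ell$
generators is a combination of reduced words of length at most $\ell$
\cite[Chapter 1]{Mat}.

For $q^2\neq 1$ and $\nu\in\kk\setminus\{0,q,-q^{-1}\}$, the Birman--Murakami--Wenzl
algebra $B\!M\!W_n(q,\nu)$ is obtained by imposing instead
\[ \kappa_i\s_i=\s_i\kappa_i=\nu\kappa_i\ ,\quad
\kappa_i\s_{i-1}^{\pm1}\kappa_i=\nu^{\mp1}\kappa_i\ ,\quad\text{where}\quad
\kappa_i:=1-\frac{\s_i-\s_i^{-1}}{q-q^{-1}}\ .\]
Setting $\kappa_i=0$ gives back $H_n(q)$.

Let $A$ be either algebra. It has a character $\eps$, with $\eps(\s_i)=q$ and
$\eps(\kappa_i)=0$, and an anti-automorphism $\bb$ fixing every $\s_i$. A
{\em symmetrizer} is a non-zero idempotent $S_n\in A$ with $\s_iS_n=S_n\s_i=qS_n$ for all
$i$. Equivalently,
\begin{equation}\label{sym}
\eps(S_n)=1\ ,\qquad xS_n=S_nx=\eps(x)S_n\quad\text{for all } x\in A\ .
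\end{equation}
There is at most one, since two of them satisfy $S_n=S_nS_n'=S_n'$. The replacement
$q\mapsto-q^{-1}$ preserves the defining relations of $A$ and turns formulas for the
symmetrizer into formulas for the anti-symmetrizer, so we discuss only the former.

\paragraph{2.} For $q^2\neq1$ the baxterized elements are
\[ \s_i(x):=x^{-1}+\frac{x-x^{-1}}{q-q^{-1}}\,\s_i
+\frac{x-x^{-1}}{1-\nu^{-1}q^{-1}x^2}\,\kappa_i\ .\]
Here and below the terms with $\kappa_i$ are omitted in the Hecke case. Whenever all the
factors are defined, one has the Yang--Baxter equation (\cite{Jon}; see also
\cite[Lemma 2.1]{OPy})
\begin{equation}\label{ybe}
\s_{i-1}(x)\,\s_i(xy)\,\s_{i-1}(y)=\s_i(y)\,\s_{i-1}(xy)\,\s_i(x)\ .
\end{equation}
Put
\[ e_i:=\s_i(q)=q^{-1}+\s_i+\frac{(q-q^{-1})\nu}{\nu-q}\,\kappa_i\ ;\]
in the Hecke algebra we take $e_i=q^{-1}+\s_i$ also when $q^2=1$. Since
$(q^{-1}+\s_i)(\s_i-q)=-(q-q^{-1})\nu\kappa_i$, we have
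\begin{equation}\label{e} e_i\s_i=qe_i\ .\end{equation}

\paragraph{3.} For $1\leq m\leq n$, the multiplicative and the additive 1-shuffles are
\begin{align*}
\qSha_{1,m-1}&=\s_1(q)\,\s_2(q^2)\cdots\s_{m-1}(q^{m-1})\ ,\\
\sha_{1,m-1}&=1+q\s_{m-1}+q^2\s_{m-2}\s_{m-1}+\dots+q^{m-1}\s_1\cdots\s_{m-1}\ .
\end{align*}
The first is considered in both algebras, whenever it is defined: $q^2\neq1$ and, in the
BMW case, $\nu\neq q^{2i-1}$ for $1\leq i<n$. The second is considered in $H_n(q)$, for
any $q$. We write
\[ [j]_q=q^{j-1}+q^{j-3}+\dots+q^{1-j}\ ,\qquad [n]_q!=[1]_q\cdots[n]_q\ ,\]
\[ \lambda_j=q^{j-1}[j]_q=1+q^2+\dots+q^{2j-2}\qquad(\lambda_0=0)\ .\]
Let $L_u:A\to A$ be the map $x\mapsto ux$, and let $d_{n,j}$ count the elements of
$\mathbb{S}_n$ that have exactly $j$ fixed points.

\vskip .2cm\noindent{\bf Theorem} (\cite{IO}, Sections 3 and 4){\bf .}
{\it
{\rm (i)} If $[n]_q!\neq0$, then the symmetrizer exists and
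\begin{align}
S_n&=\Bigl(\frac{1}{[n]_q!}\;\qSha_{1,n-1}\Bigr)^{n-1}
&&\text{(Hecke and BMW)}\ ,\label{Smult}\\
S_n&=\frac{q^{-(n-1)(3n-4)/2}}{[n]_q!}\,\prod_{j=0}^{n-2}\bigl(\sha_{1,n-1}-\lambda_j\bigr)
&&\text{(Hecke)}\ .\label{Sadd}
\end{align}

\noindent{\rm (ii)} In both algebras, $\qSha_{1,n-1}$ is annihilated by
$t^{n-1}(t-[n]_q!)$. If $[n]_q!\neq0$, then this is its minimal polynomial, its
semi-simple part is $[n]_q!\,S_n$, and $[n]_q!$ is a simple eigenvalue of
$L_{\qSha_{1,n-1}}$.

\vskip .2cm
\noindent{\rm (iii)} For every $q$, the minimal polynomial of $\sha_{1,n-1}\in H_n(q)$ is
$(t-\lambda_n)\prod_{j=0}^{n-2}(t-\lambda_j)$, and
\begin{equation}\label{char}
\det\bigl(t-L_{\sha_{1,n-1}}\bigr)=\prod_{j=0}^{n}(t-\lambda_j)^{d_{n,j}}\ .
\end{equation}}

In \cite{IO} these statements appear as separate formulas, for generic $q$. (In Section 4
there, the number $\lambda_j$ is printed as $q^{1-j}[j]_q$.) The proof below uses no
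result of that paper.

\section{Quadratic relation}

Here the two kinds of 1-shuffles are treated at once. We compute the square of a 1-shuffle
and deduce from it a rule for evaluating polynomials.

For the additive shuffles in the group rings of the groups $G(m,1,n)$, which include
$\mathbb{S}_n$, the counterpart of relation (\ref{quad}) was stated by Ogievetsky and
Petrova \cite{OP}. They used it to reach the symmetrizer by induction on $n$, and
paragraph 2 follows the same idea. In \cite{IO}, Lemma 1 and (\ref{quad}) occur as the
two-factor cases of identities derived through the higher shuffles. Our contribution is to
obtain them directly, by one calculation for both shuffles and both algebras, and to show
that they suffice for the whole Theorem.

\paragraph{1.} Let $Y_m$ denote either $\qSha_{1,m-1}$ or $\sha_{1,m-1}$. Then
\begin{equation}\label{rec} Y_1=1\ ,\qquad Y_{m+1}=a+Y_m\,r_m\ ,\end{equation}
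with the following data:
\[\begin{array}{l|cccc}
 & \ a\ & r_m & \ c_m:=\eps(r_m)\ & \mu:=\eps(Y_n)\\ \hline
\text{multiplicative}\rule{0pt}{1.2em} & 0 & \s_m(q^m) & [m+1]_q & [n]_q!\\[.2em]
\text{additive} & 1 & q\s_m & q^2 & \lambda_n
\end{array}\]
Note that $r_m$ is a Laurent polynomial in $\s_m$, and that $\s_m$ commutes with
$Y_1,\dots,Y_{m-1}$.

\vskip .2cm\noindent{\bf Lemma 1.} {\it For $1\leq m<n$ one has $Y_{m+1}Y_m\in Ae_m$.
Hence, by {\rm (\ref{e})},}
\begin{equation}\label{key} Y_{m+1}Y_m\,\s_m=q\,Y_{m+1}Y_m\ .\end{equation}

\noindent{\it Proof.} For $m=1$ the product is $e_1$ or $qe_1$. For $m>1$, applying
(\ref{rec}) twice gives
\[ Y_{m+1}Y_m=aY_m+Y_mr_m(a+Y_{m-1}r_{m-1})=aY_m(1+r_m)+Y_mY_{m-1}\,r_mr_{m-1}\ .\]
The first summand on the right is $0$ or $qY_me_m$. By induction, the second lies in
$A\,e_{m-1}r_mr_{m-1}$. Finally,
\[ e_{m-1}r_mr_{m-1}=\begin{cases}
\s_m(q^{m-1})\,\s_{m-1}(q^m)\,e_m & \text{(multiplicative)}\ ,\\
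r_mr_{m-1}\,e_m & \text{(additive)}\ ,\end{cases}\]
by (\ref{ybe}) and by the braid relation, respectively.\hfill$\Box$

\paragraph{2.} By (\ref{key}), $Y_{m+1}Y_mr_m=c_mY_{m+1}Y_m$. So multiplying (\ref{rec})
by $Y_{m+1}$ on the left gives the quadratic relation
\begin{equation}\label{quad} Y_{m+1}^2=Y_{m+1}\,(a+c_mY_m)\ .\end{equation}
In any ring, $Y^2=YC$ implies $Y^{k+1}=Y^kC=\dots=YC^k$. Therefore
\begin{equation}\label{f}
Y_{m+1}\,f(Y_{m+1})=Y_{m+1}\,f(a+c_mY_m)\qquad\text{for every } f\in\kk[t]\ .
\end{equation}

Put $p_k(t):=\prod_{j=0}^{k-1}(t-a\lambda_j)$; in the multiplicative case this is $t^k$.
In both cases $a\lambda_{j+1}=a+c_m\,a\lambda_j$, so the polynomial $f(t)=p_{k+1}(t)/t$
satisfies $f(a+c_mt)=c_m^k\,p_k(t)$. For this $f$, (\ref{f}) reads
$p_{k+1}(Y_{m+1})=c_m^k\,Y_{m+1}\,p_k(Y_m)$. Iterating, we get, for $0\leq k<n$,
\begin{equation}\label{prod}
p_k(Y_n)=\gamma_k\,Y_nY_{n-1}\cdots Y_{n-k+1}\ ,\qquad
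\gamma_k:=\prod_{i=1}^{k-1}c_{n-i}^{\,k-i}\ .
\end{equation}

\section{Symmetrizers}

We now prove part (i), including the existence of $S_n$.

\paragraph{1.} Let $P:=p_{n-1}(Y_n)$. By (\ref{prod}),
$P=\gamma_{n-1}Y_nY_{n-1}\cdots Y_2Y_1$. In the product $P\s_m$, move $\s_m$ to the left
past $Y_{m-1}\cdots Y_1$ and apply (\ref{key}). This gives $P\s_m=qP$ for all $m<n$, that
is,
\begin{equation}\label{P} Px=\eps(x)P\qquad\text{for all } x\in A\ .\end{equation}

\paragraph{2.} The number $\eps(P)=p_{n-1}(\mu)$ equals $([n]_q!)^{n-1}$ in the
multiplicative case. In the additive case it equals
\[ \prod_{j=0}^{n-2}(\lambda_n-\lambda_j)=\prod_{j=0}^{n-2}q^{n+j-1}[n-j]_q
=q^{(n-1)(3n-4)/2}\,[n]_q!\ .\]
Thus, for $[n]_q!\neq0$, the right hand side of (\ref{Smult}) or (\ref{Sadd}) is
$S:=P/\eps(P)$. We have $\eps(S)=1$ and $Sx=\eps(x)S$. Since $\eps\circ\bb=\eps$, also
$x\,\bb(S)=\eps(x)\,\bb(S)$. Hence $S=S\,\bb(S)=\bb(S)$, and $S$ satisfies (\ref{sym}).
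This proves (i).

\section{Spectra and multiplicities}

It remains to prove parts (ii) and (iii). The annihilating polynomial of the additive
shuffle is due to Wallach \cite{Wal} for $q=1$ and to Lusztig \cite{Lus} for the Hecke
algebras. For $q=1$ the multiplicities go back to \cite{Ph} and \cite{DFP}. They can be
found by writing out the spectral projectors (see \cite{Lau} for a recent short account)
and reading off the coefficient of the identity permutation. This is the method of Garsia
and Wallach, as presented in \cite{OP}. For the Hecke algebras, the multiplicities are
obtained in \cite{IO} from traces in the regular representation of $H_n(q)$, and in
\cite{ABCCL}, for every complex $q$, from a Markov chain on flags over finite fields.

We also use the coefficient of the identity, together with the agreement of the generic
and the classical multiplicities noted in \cite{IO}. Applied to (\ref{f}), this
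coefficient gives a two-term recurrence for the multiplicities, so that neither the
projectors nor a formula for $d_{n,j}$ is required.

\paragraph{1.} By (\ref{P}), $P\,(Y_n-\mu)=0$. Hence $Y_n$ is annihilated by
$p_{n-1}(t)(t-\mu)$, which is the polynomial of degree $n$ named in (ii) or (iii).

For its minimality, assume $[n]_q!\neq0$ in the multiplicative case. Then all $\gamma_k$
are non-zero in both cases. We must show that $p_0(Y_n),\dots,p_{n-1}(Y_n)$ are linearly
independent, and it is enough to do so in the Hecke quotient. There $r_m$ is
$q^{-m}+[m]_q\s_m$ or $q\s_m$. So, by (\ref{prod}), $p_k(Y_n)$ is a non-zero multiple of
\[ (\s_1\cdots\s_{n-1})(\s_1\cdots\s_{n-2})\cdots(\s_1\cdots\s_{n-k}) \]
plus a combination of shorter words. These $n$ words are initial segments of the usual
reduced word for the longest permutation. They are therefore reduced and of different
lengths, and the independence follows.

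\paragraph{2.} Consider the multiplicative case with $\mu=[n]_q!\neq0$. Since
$t^{n-1}(t-\mu)$ annihilates $L_{Y_n}$, the operator $(L_{Y_n}/\mu)^{n-1}=L_{S_n}$ is the
projector onto the generalized eigenspace of $\mu$ along that of $0$. So the semi-simple
part of $Y_n$ is $\mu S_n$. The image of the projector is the line $S_nA=\kk S_n$, so
$\mu$ is a simple eigenvalue. This completes the proof of (ii).

\paragraph{3.} Consider the additive case, first over the field $\mathbb{Q}(q)$. By
paragraph 1,
\[ \det(t-L_{Y_n})=\prod_{j=0}^n(t-\lambda_j)^{N_{n,j}} \]
for some integers $N_{n,j}\geq0$ with sum $n!$. The same holds for $n=1$, where $Y_1=1$
and $N_{1,j}=d_{1,j}$. This is an identity in $\mathbb{Z}[q,q^{-1}][t]$, so it remains
true, with the same exponents, for every $\kk$ and $q$. We may thus compute the exponents
at $\kk=\mathbb{Q}$, $q=1$, where $A=\mathbb{Q}\mathbb{S}_n$ and $\lambda_j=j$.

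Let $\tau(u)$ be the coefficient of the identity in $u\in\mathbb{Q}\mathbb{S}_n$. Then
$\mathrm{Tr}\,L_u=n!\,\tau(u)$, so $n!\,\tau(g(Y_n))=\sum_jN_{n,j}\,g(j)$ for every
polynomial $g$. The only term of $Y_n$ that lies in $\mathbb{S}_{n-1}$ is $1$, so
$\tau(Y_nu)=\tau(u)$ for $u\in\mathbb{Q}\mathbb{S}_{n-1}$. Applying $n!\,\tau$ to
(\ref{f}) with $m=n-1$, we find
\[ \sum_{j=1}^n j\,N_{n,j}\,f(j)=n!\,\tau\bigl(f(1+Y_{n-1})\bigr)
=n\sum_{j=1}^{n}N_{n-1,j-1}\,f(j)\ .\]
As $f$ is arbitrary,
\begin{equation}\label{mult}
j\,N_{n,j}=n\,N_{n-1,j-1}\ ,\qquad 1\leq j\leq n\ .
\end{equation}
The numbers $d_{n,j}$ obey the same recurrence, because both sides then count the
permutations with $j$ fixed points, one of which is marked. By induction on $n$,
$N_{n,j}=d_{n,j}$ for $j\geq1$, and also for $j=0$ because both families sum to $n!$. This
proves (\ref{char}) and finishes the proof of the Theorem.\hfill$\Box$

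\paragraph{4. Remark.} The argument compares with that of \cite{IO} as follows. Lemma 1
replaces the higher shuffles, their trinomial identity and its baxterized version. Rule
(\ref{f}) replaces the two separate inductions for (\ref{Smult}) and (\ref{Sadd}). The
comparison of lengths in paragraph 1 replaces the Burau representation, and it covers the
additive shuffle at roots of unity as well. Recurrence (\ref{mult}) replaces the lemma on
traces in $H_n(q)$ and the summation identity for the derangement numbers.

\end{document}
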